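\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\lcp}{\mathit{lcp}}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\title{The ``Runs'' Theorem from Three Suffixes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof that a string of length $n$ has fewer than $n$ runs, a theorem of Bannai, I, Inenaga, Nakashima, Takeda and Tsuruta. Each square in the string marks one position, and a comparison of three suffixes shows that the last squares of different runs mark different positions. The proof uses no Lyndon words, conjugates, primitivity or border-freeness, nor even the fact that the period of a run is its smallest period. The same method recovers the bounds of Bannai et al.\ on the sum of exponents and on strings with $d$ distinct symbols.
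\end{abstract}

\section{Introduction}

A \emph{run} is a periodic stretch of a string that spans at least two periods and cannot be extended in either direction. For instance, \texttt{mississippi} has four runs: the intervals $[3..4]$, $[6..7]$ and $[9..10]$ with period $1$, and the interval $[2..8]$, which spells \texttt{ississi}, with period $3$.

Let $\rho(n)$ be the largest number of runs in a string of length $n$. Kolpakov and Kucherov~\cite{KK} showed that $\rho(n)=O(n)$ and conjectured that $\rho(n)<n$. Explicit bounds followed, among them $5n$~\cite{Rytter}, $1.6n$~\cite{CI} and, with computer assistance, $1.029n$~\cite{CIT}. Bannai et al.~\cite{Bannai} then settled the conjecture. They choose one of two opposite lexicographic orders for each run, and charge the run to a position where a rotation of its repeated block is a Lyndon word. Their proof is short once three facts are granted: a primitive word has a Lyndon rotation, a Lyndon word is border-free, and Duval's lemma~\cite{Duval} describes what happens when the repetition of a Lyndon word breaks.

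The simplest proof for arbitrary alphabets that we know of is due to Crochemore and Merca\c{s}~\cite{CM}. They charge a run to the start of its greatest proper suffix in one of the two orders. This avoids Duval's lemma, but they still need to know that this suffix begins with a whole extremal rotation and that this rotation is border-free. They then exclude a collision in three cases, the last of which treats period $1$ separately. For binary strings, Fischer et al.~\cite[Lemma~1]{FHIL} give a compact argument, which also rests on the existence and border-freeness of Lyndon rotations.

This paper makes two contributions.
\begin{description}
\item[A direct proof of \mbox{\boldmath$\rho(n)<n$}]
We keep only the last square of each run, and mark the greatest or least suffix of the whole string that starts between the beginning and the center of that square. A collision would place one suffix between two others that have a common prefix, and cancelling this prefix gives a contradiction. The only tools are two immediate properties of lexicographic order. The facts about rotations and borders listed above are neither quoted nor reproved. Indeed, the argument applies unchanged to squares $uu$ with $u$ not primitive, for which no rotation of $u$ is border-free.
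\item[The related bounds]
From the same marks we derive the other combinatorial bounds of~\cite{Bannai}. These include $3n-3$ for the sum of exponents, and $\rho(n)\le n-3$ for $n\ge5$.
\end{description}

Several ingredients come from earlier work. Letting the symbol after a run decide between two opposite orders is the idea of Bannai et al. The position that we assign to a run is in fact one of theirs, although the proof never needs this. The division into increasing and decreasing runs by comparing whole suffixes appears in the algorithm of Ellert and Fischer~\cite{EF}, who go on to use Lyndon words. For binary strings, Holub~\cite{Holub} reads the order from the symbol preceding the charged position, much as we do in~\eqref{eq:direction}. Branching squares are the branching tandem repeats of Stoye and Gusfield~\cite{SG}. What is new, to our knowledge, is the marking of arbitrary squares and the argument that excludes collisions (Lemmas~\ref{lem:three} and~\ref{lem:distinct}).

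Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:runs} proves the theorem and then the related bounds, and Section~\ref{sec:conclusion} closes with a question.

\section{Preliminaries}
\label{sec:prelim}

Fix a string $w=w[1..n]$ with $n\ge1$ over any alphabet. We write $w[i..j]$ for $w[i]\cdots w[j]$, which is empty if $i>j$. This substring has \emph{period} $p\ge1$ if $w[x]=w[x+p]$ whenever $i\le x\le j-p$. We put $w[n+1]=\$$, a symbol that occurs nowhere else.

\begin{definition}[Runs]
A \emph{run} is a triple $r=(i,j,p)$ with $1\le i\le j\le n$ such that $p$ is the smallest period of $w[i..j]$, the \emph{exponent} $e_r=(j-i+1)/p$ is at least $2$, $w[j+1]\ne w[j+1-p]$, and either $i=1$ or $w[i-1]\ne w[i-1+p]$.
\end{definition}

A run is determined by $p$ and any $p$ consecutive positions in it, since it extends from them as far as the period $p$ persists.

\begin{definition}[Squares]
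A \emph{square} with \emph{center} $c$ and \emph{half-length} $p\ge1$ is a pair $(c,p)$ such that $p<c\le n+1-p$ and $w[c-p..c-1]=w[c..c+p-1]$. It is \emph{branching} if $w[c]\ne w[c+p]$. Its \emph{window} is the interval $[c-p..c]$.
\end{definition}

Fix any total order on the symbols, including $\$$, and let $\prec$ be the resulting lexicographic order. For all strings $z,A,B,C$:
\begin{itemize}
\item[(O1)] $zA\prec zB$ if and only if $A\prec B$;
\item[(O2)] if $A\prec B\prec C$, and both $A$ and $C$ begin with $z$, then so does $B$.
\end{itemize}
Let $\lcp(A,B)$ be the length of the longest common prefix of $A$ and $B$. For $1\le x\le n+1$, let $S_x=w[x..n+1]$. None of these suffixes is a prefix of another, so reversing the order of the symbols reverses the order of the suffixes.

\section{The Runs Theorem}
\label{sec:runs}

For every $x$ in the window of a square $(c,p)$, we have
\begin{equation}\label{eq:shift}
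S_x=yS_c\quad\text{and}\quad S_{x+p}=yS_{c+p},\qquad\text{where } y=w[x..c-1].
\end{equation}
By (O1), either $S_x\prec S_{x+p}$ for all $x$ in the window, or $S_x\succ S_{x+p}$ for all of them. We call the square \emph{increasing} or \emph{decreasing} accordingly.

\begin{definition}[Marks]
The \emph{mark} of a square is the position $k$ in its window for which $S_k$ is greatest if the square is increasing, and least if it is decreasing.
\end{definition}

The comparison of $S_{c-p}$ with $S_c$ shows that the mark $k$ is not the left end $c-p$. So $k-1$ also lies in the window. Hence $2\le k\le n$, and
\begin{equation}\label{eq:direction}
\text{the square is increasing if and only if } S_{k-1}\prec S_k.
\end{equation}
Two squares with the same mark therefore have the same direction. We may assume that both are increasing, because reversing the order exchanges the two directions and preserves all marks.

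\begin{lemma}[Three Suffixes]\label{lem:three}
Let $k$ be the mark of an increasing square of half-length $p+t$, where $p,t\ge1$. If $S_k\prec S_{k+p}$, then $\lcp(S_k,S_{k+p})\ge t$ and $S_k\prec S_{k+t}$.
\end{lemma}
\begin{proof}
Let $c$ be the center of the square. Since $S_k$ is the greatest suffix starting in the window, $k+p>c$. Thus $k-t>c-(p+t)$, so $k-t$ lies in the window, and
\[
S_{k-t}\prec S_k\prec S_{k+p}.
\]
By~\eqref{eq:shift} for the square $(c,p+t)$ and $x=k-t$, the two outer suffixes begin with $z=w[k-t..k-1]$. By (O2), so does $S_k$, which gives the first claim. Cancelling $z$ from $S_{k-t}\prec S_k$ gives the second.
\end{proof}

\begin{lemma}\label{lem:distinct}
Distinct branching squares have distinct marks.
\end{lemma}
\begin{proof}
Let $(c,p)$ and $(c',q)$ be increasing branching squares with the same mark $k$, where $p\le q$. Since they are branching, \eqref{eq:shift} gives
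\[
\lcp(S_k,S_{k+p})=c-k\quad\text{and}\quad\lcp(S_k,S_{k+q})=c'-k.
\]
Suppose that $t=q-p$ is positive. As $(c,p)$ is increasing, $S_k\prec S_{k+p}$, so Lemma~\ref{lem:three} applied to $(c',q)$ yields $t\le c-k$ and $S_k\prec S_{k+t}$. Then $k+t$ lies in the window of $(c,p)$ and has a greater suffix than the mark, which is impossible. Hence $p=q$, and the displayed equalities give $c=c'$.
\end{proof}

\begin{theorem}\label{thm:runs}
$\rho(n)<n$.
\end{theorem}
\begin{proof}
A run $(i,j,p)$ ends with the branching square $(j+1-p,\,p)$, and this square determines the run. By Lemma~\ref{lem:distinct}, these squares have distinct marks, all of which lie in $[2..n]$.
\end{proof}

As an illustration, take the string \texttt{aababaababb} used in~\cite{Bannai}, with $\$\prec\texttt{a}\prec\texttt{b}$. The suffixes $S_1,\dots,S_{12}$ have ranks $2,5,10,4,9,3,6,11,7,12,8,1$. The last squares of its seven runs are marked as follows.
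\begin{center}
\begin{tabular}{l|ccccccc}
run & $(1,2,1)$ & $(1,10,5)$ & $(2,6,2)$ & $(4,9,3)$ & $(6,7,1)$ & $(7,10,2)$ & $(10,11,1)$\\\hline
window & $[1..2]$ & $[1..6]$ & $[3..5]$ & $[4..7]$ & $[6..7]$ & $[7..9]$ & $[10..11]$\\
direction & incr. & incr. & decr. & incr. & incr. & incr. & decr.\\
mark & $2$ & $3$ & $4$ & $5$ & $7$ & $8$ & $11$
\end{tabular}
\end{center}

The rest of this section derives the further bounds of~\cite{Bannai}. None of it is needed for Theorem~\ref{thm:runs}.

\subsection{Sums of Exponents and Higher Exponents}

For an integer $h\ge2$, consider only the runs of exponent at least $h$. Let $\rho_h(n)$ be their largest possible number in a string of length $n$, and $\sigma_h(n)$ the largest possible sum of their exponents. To bound these we take several squares from each run. This is where we first use that the period of a run is its smallest.

\begin{lemma}\label{lem:weighted}
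$\sum_r\lfloor e_r-1\rfloor\le n-1$, where $r$ ranges over the runs of $w$.
\end{lemma}
\begin{proof}
A run $r=(i,j,p)$ contains the squares $(i+mp,\,p)$ for $1\le m\le\lfloor e_r-1\rfloor$. Their marks are distinct, because their windows are disjoint once the left ends are removed. It remains to show that squares taken in this way from different runs $r,r'$, with periods $p\le q$, cannot share a mark $k$.

Suppose they do, and assume that both squares are increasing. The run $r$ contains $[k..k+p-1]$ and $r'$ contains $[k..k+q-1]$, so $p=q$ would force $r=r'$. Hence $t=q-p\ge1$. Lemma~\ref{lem:three} gives $\lcp(S_k,S_{k+p})\ge t$ and $S_k\prec S_{k+t}$. The second conclusion lets us apply the lemma again with $p$ and $t$ exchanged, which gives $\lcp(S_k,S_{k+t})\ge p$.

The prefixes $u,z,v$ of $S_k$ of lengths $p,t,q$ therefore satisfy $v=uz=zu$, and so $uv=uzu=vu$. Every power $v^m$ is then a prefix of $v^mu=uv^m$, and thus has period $p$. But $r'$ spells a substring of a power of $v$, and its smallest period is $q>p$, a contradiction.
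\end{proof}

\begin{theorem}
$\rho_h(n)\le\frac{n-1}{h-1}$ and $\sigma_h(n)\le\frac{h+1}{h-1}(n-1)$. In particular, the exponents of all runs sum to at most $3n-3$.
\end{theorem}
\begin{proof}
If $e_r\ge h$, then $m=\lfloor e_r-1\rfloor$ satisfies $m\ge h-1$ and $e_r<m+2\le\frac{h+1}{h-1}m$. Sum over these runs and apply Lemma~\ref{lem:weighted}.
\end{proof}

\subsection{Strings with $d$ Distinct Symbols}

\begin{theorem}
If $w[1..n]$ has exactly $d$ distinct symbols, then it has at most $n-d$ runs. If also $n>2d$, then it has at most $n-d-1$ runs.
\end{theorem}
\begin{proof}
If $k$ is the mark of a square of half-length $p$, then $k-1$ lies in the first half of the square, so $w[k-1]=w[k-1+p]$. Thus $k-1$ is one of the $n-d$ positions that are not the last occurrence of their symbol. Since distinct runs receive distinct marks, the first bound follows.

For the second bound, write $w[1..n]=w'a^m$, where $a=w[n]$ and $m$ is maximal. Suppose first that $a$ occurs in $w'$. Then $ab$ occurs in $w'$ for some symbol $b\ne a$, and we choose the order so that $\$\prec a\prec b$. Among the positions $x$ with $w[x-1]=a$, take the one for which $S_x$ is greatest. Then $w[x]\succeq b$, so $S_{x-1}\prec S_x$ and $x\le n$. In particular, $x-1$ is one of the $n-d$ positions above. A square of half-length $p$ with mark $x$ would be increasing by~\eqref{eq:direction}. It would give $w[x+p-1]=a$ and $S_x\prec S_{x+p}$, contrary to the choice of $x$. So $x$ is not a mark, and the bound drops by one.

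If $a$ does not occur in $w'$, we use induction on $d$ as in~\cite{Bannai}. The runs of $w$ are those of $w'$, together with the final block $a^m$ if $m\ge2$. For $m\ge3$, which covers the case $d=1$, the first bound shows that there are at most $(n-m)-(d-1)+1\le n-d-1$ runs. For $m\le2$ we have $n-m>2(d-1)$, so by induction there are at most $(n-m-d)+(m-1)=n-d-1$.
\end{proof}

Since a unary string has at most one run, it follows that $\rho(n)\le n-3$ for $n\ge5$.

\section{Conclusion}
\label{sec:conclusion}

The runs theorem follows from one comparison of three suffixes, applied to the last square of each run. The structure theory of Lyndon words is not required, but an order on the alphabet still is. Crochemore and Merca\c{s}~\cite{CM} suggested that there might be a proof that uses no such order, and the argument given here leaves that question open.

\end{document}
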